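# On the commuting-operator value of random two-player games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ambainis et al. showed that in a random two-player XOR game, entanglement improves the bias by only a constant factor. We determine what happens when the number of answers grows, in the commuting-operator model. For a uniformly random predicate with $n$ questions and $d$ answers per player, the bias has order $\min\{1,\sqrt{d/n}\}$, whereas the classical bias is $O(\sqrt{(\log d)/n})$. The value tends to one when $d/n\to\infty$. For sparse random predicates the ratio of the two values reaches $\Omega(n/\log n)$, within a logarithm of the maximum possible. The strategies come from a trace defined as a convergent sum over planar graphs.

## 1 Introduction

In a two-player game, a referee sends a question to each of two players who cannot communicate, and accepts or rejects their answers. Entangled players can do better than classical ones, and the gap measures the violation of a Bell inequality. Games with a large gap are usually designed around an entangled strategy known in advance. This says little about whether large gaps are exceptional or common.

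The simplest model of a typical game has independent uniform questions and a predicate whose entries are independent coin flips. A union bound over deterministic strategies controls its classical value. No such bound is available for entangled strategies, whose dimension is unrestricted. Lower bounds are also hard to obtain, since a random predicate has no algebraic structure to exploit.

We study the *commuting-operator value*, in which the players perform mutually commuting measurements on a common Hilbert space. This is the value to which the semidefinite hierarchy of [11] converges. It can exceed the supremum over finite-dimensional strategies [9].

### 1.1 Related work

Random XOR games with $n$ questions were analyzed in [2]: their classical and entangled biases both have order $n^{-1/2}$, with different constants. Random correlations with two outcomes were studied in [7]. In these settings Grothendieck's inequality limits the gap to a constant factor.

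With many answers the gap can be unbounded. Junge and Palazuelos [10] obtained a violation of order $\sqrt n/\log n$ with $n$ questions and about $n$ answers. Their construction is probabilistic, but its coefficients are inner products of the vectors that define the strategy, and so are far from independent. Buhrman, Regev, Scarpa and de Wolf [5] obtained the ratio $\Omega(d/\log^2d)$ with $d$ answers and exponentially many questions. Slofstra and Zhang [12] used planar diagrams, through small cancellation theory, to find perfect commuting strategies for linear system games. To our knowledge, the following question has remained unanswered:

> *How large is the advantage of entangled players in a typical game with many answers?*

### 1.2 Contribution

For the commuting-operator model and a uniformly random predicate, we answer this question up to absolute constants, for all numbers of questions and answers (Theorem 7). The bias has order $\min\{1,\sqrt{d/n}\}$. In the range $\log d\ll n\ll d$, almost every game has classical value $\frac12+o(1)$ and commuting-operator value $1-o(1)$. We also show that almost every game with suitable sparse parameters is nearly as nonlocal as any game with $n$ questions can be (Theorem 8). We do not obtain these lower bounds for finite-dimensional strategies.

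The main tool is Theorem 5, which realizes a kernel of small operator norm as the covariance of positive operators in a tracial von Neumann algebra. Its proof adapts the pseudo-calibration method of [3], including the decomposition of a graph along its leftmost and rightmost minimum separators. There the sum over graphs is truncated, and positivity holds up to a bounded degree. We keep only planar graphs. The full sum then converges and is positive in every degree, at the price of commutativity.

Traces given by planar diagrams appear in [8]. Related positivity theorems for deformed Fock spaces appear in [4, 15], and deducing positivity from invertibility along a path follows [15]. Our schedules are a form of zero forcing [1]. The truncation in Section 4 comes from a standard proof of Grothendieck's inequality [6].

### 1.3 Outline

Section 2 fixes notation and proves a norm estimate. Section 3 constructs the trace. Section 4 treats uniformly random predicates, Section 5 treats sparse ones, and Section 6 lists open problems.

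## 2 Preliminaries

Let $n,d\ge2$, $U=[n]\times[d]$ and $N=nd$. We write $\|\cdot\|$ for the operator norm, $\|\cdot\|_F$ for the Frobenius norm and $J$ for the all-ones matrix. A *measurement* is a family of positive operators that sum to the identity.

**Definition 1 (Games).** A *game* is a matrix $M\in\{0,1\}^{U\times U}$. Its *commuting-operator value* is
$$
\mathrm{val}_{\rm co}(M)=\sup\ \frac1{n^2}\sum_{x,a,y,b}M_{xa,yb}\,\langle\psi,E_{xa}F_{yb}\psi\rangle .
$$
Here $\psi$ is a unit vector in a Hilbert space, $(E_{xa})_a$ and $(F_{yb})_b$ are measurements, and each $E_{xa}$ commutes with each $F_{yb}$. The *classical value* $\mathrm{val}(M)$ is the maximum over deterministic strategies. In the random game $\mathcal G(n,d,p)$ the entries are independent and equal $1$ with probability $p$.

An event holds *with high probability* if its probability tends to one as $N\to\infty$.

A *tracial algebra* is a von Neumann algebra with a faithful normal tracial state $\tau$. We put $\|Z\|_2=\tau(Z^*Z)^{1/2}$. Any two families of measurements in a tracial algebra give a commuting strategy with probabilities $\tau(E_{xa}F_{yb})$: let them act by left and right multiplication on $L^2(\tau)$, and take $\psi=1$.

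**Theorem 2 ([14, Theorem 4.4.5]).** *There is an absolute constant $C_1$ such that an $N\times N$ matrix with independent mean-zero entries in $[-1,1]$ has norm at most $C_1\sqrt N$ with probability at least $1-2e^{-N}$.*

A simple planar graph on $v$ vertices is four-colourable and has at most $3v$ edges. If it is triangle-free and $v\ge3$, it has at most $2v-4$ edges. Applying the last bound to a bipartite subgraph gives:

> (P) If $c$ vertices of a simple planar graph meet every edge, and all other vertices have degree at least three, then the graph has at most $3c$ vertices.

We also use the fact that there are at most $12^e$ rooted planar maps with $e$ edges [13].

**Definition 3 (Kernels).** A *kernel* consists of a finite set $\Omega$, positive weights $\mu$ on $\Omega$, and a symmetric function $W:\Omega^2\to[-1,\infty)$. We write $K=\mu(\Omega)$ and $h=\max\{1,\max|W|\}$. We denote by $\kappa$ any positive upper bound on the norm of the integral operator $W$ on $L^2(\mu)$.

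For a graph $G$ with vertex set $V$ and sets $S,T\subseteq V$, define $O_G:L^2(\Omega^S)\to L^2(\Omega^T)$ by
$$
\langle g,O_Gf\rangle=\int_{\Omega^V}\overline{g(\phi|_T)}\,f(\phi|_S)\prod_{yz\in E(G)}W(\phi(y),\phi(z))\,d\mu^V(\phi).
$$
A *schedule* of length $r$ is a sequence of edges $y_1z_1,\dots,y_rz_r$ such that $y_i\notin T$, $z_i\notin S$, and for $i<j$ the vertex $z_j$ is neither equal nor adjacent to $y_i$.

**Lemma 4.** *If there is a schedule of length $r$, then*
$$
\|O_G\|\le h^{|E(G)|}\,\kappa^r\,K^{(|V\setminus S|+|V\setminus T|)/2-r}.
$$

*Proof.* Starting from a function of the variables in $S$, we use four operations:

- introducing a new variable, which has norm $\sqrt K$;
- integrating out a variable, which has norm $\sqrt K$;
- multiplying by the factor of an edge between two current variables, which has norm at most $h$;
- replacing a current variable by a new one using the integral operator $W$, which has norm at most $\kappa$.

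In round $i$, introduce $y_i$ and its neighbours other than $z_i$, skipping those that have already appeared. Multiply by all unused edge factors at $y_i$ except that of $y_iz_i$. Then replace $y_i$ by $z_i$. By the definition of a schedule, $z_i$ has not appeared before and $y_i$ has not been removed before. All edges at a removed vertex have been used.

After round $r$, introduce the remaining variables, multiply by the remaining factors, and integrate out the variables outside $T$. Each vertex outside $S$ enters once, and each vertex outside $T$ leaves once. Replacements account for $r$ entries and $r$ exits. $\square$

## 3 Realizing kernels by positive operators

**Theorem 5 (Realization of kernels).** *There is an absolute constant $\varepsilon>0$ with the following property. Suppose that a kernel satisfies one of these conditions:*

- *(A) $h=1$, $\kappa\le\varepsilon$, and $\Omega$ is the union of two parts with $W=0$ inside each part;*
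- *(B) $K\ge1$ and $h^4K\kappa^{1/60}\le\varepsilon$.*

*Then there are positive elements $(X_u)_{u\in\Omega}$ of a tracial algebra such that*
$$
\tau(X_u)=\mu(u),\qquad \tau(X_uX_v)=\delta_{uv}\,\mu(u)+\mu(u)\mu(v)\bigl(1+W(u,v)\bigr).\tag{1}
$$
*In case (A), moreover, if $A$ is the sum of the $X_u$ over a set of weight $\beta$ inside one part, then $\tau(A^3)=\beta+3\beta^2+\beta^3$.*

*Proof.* In case (A), first replace $\Omega$ by $\Omega\times\{\pm1\}$, giving $(u,\sigma)$ the weight $\mu(u)$ and using the kernel $\sigma\sigma'W(u,v)$. At the end we keep only the operators indexed by $(u,1)$. The new kernel has norm at most $\e\delta:=2\varepsilon$.

**The functional.** A *diagram* with $\ell$ legs is a finite simple graph with a sequence $(z_1,\dots,z_\ell)$ of vertices, called *terminals*. Repetitions are allowed, and the other vertices are called *inner*. We require:

- (D1) The graph can be drawn in a disc, together with curves (*legs*) joining $z_1,\dots,z_\ell$ to distinct boundary points in this cyclic order, without crossings.
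- (D2) Every nonempty set of inner vertices has at least three neighbours outside it.

We identify diagrams related by an isomorphism that preserves the sequence of terminals. The drawing is not part of the data.

For an absolute constant $C_0$, there are at most $C_0^{\ell+k}$ diagrams with $\ell$ legs and $k$ inner vertices. Indeed, for $\ell\ge1$, adding the legs and the boundary circle gives a connected plane graph with at most $5(\ell+k)$ edges. Rooted at the first boundary arc, it determines the diagram. For $\ell=0$ there is only the empty diagram.

On the free $*$-algebra with self-adjoint generators $X_u$, define
$$
\tau(X_{u_1}\cdots X_{u_\ell})=\sum_G\ \sum_{\substack{\phi:V(G)\to\Omega\\ \phi(z_i)=u_i\ \forall i}}\ \prod_{y\in V(G)}\mu(\phi(y))\prod_{yz\in E(G)}W(\phi(y),\phi(z)),\tag{2}
$$
where $G$ runs over the diagrams with $\ell$ legs. We call the inner sum the *term* of $G$.

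A *two-sided diagram* has left terminals $a_1,\dots,a_q$ and right terminals $b_1,\dots,b_r$, both numbered from the top. Their cyclic order is $a_1,\dots,a_q,b_r,\dots,b_1$.

A *middle diagram* of width $m$ has left terminals $S=(s_1,\dots,s_m)$, right terminals $T=(t_1,\dots,t_m)$, and $m$ vertex-disjoint paths from $S$ to $T$. By (D1) these paths join $s_i$ to $t_i$. An index $i$ is *pinned* if $s_i=t_i$.

A *block* is a middle diagram that has no edge inside $S$ or inside $T$, has at least one unpinned index, and has no pinned index other than possibly the first and the last.

**Claim 1.**

1. *A block with $j$ unpinned indices and $k$ inner vertices satisfies $\|O_G\|\le h^{-2j}\delta^{j+k}$.*
2. *There is a constant $L$, depending only on the kernel, such that the term of a diagram with $\ell$ legs and $k$ inner vertices has absolute value at most $L^\ell\delta^k$.*
3. *In case (A), a diagram with at most three legs and an inner vertex has term zero.*

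*Proof of claim.* For part 2, we take $S$ to be the set of all terminals and $T=\emptyset$. The term is then $O_Gf$, where $f$ is zero or the indicator of a point. So it suffices to bound $\|O_G\|$.

*Case (B).* Here $\kappa\le1\le K$. In a block, take the first edges of the $j$ nontrivial paths. Extend them to a maximal matching among the edges without a pinned endpoint, and let $\nu\ge j\ge1$ be its size. The matched vertices and the terminals meet every edge, and they number at most $2\nu+j+2\le5\nu$. By (D2) and (P), $|V|\le15\nu$.

Contract the matching edges and four-colour the result. This gives at least $\nu/4\ge|V|/60$ matching edges, no two of which are joined by an edge. Each can be written as $yz$ with $y\notin T$ and $z\notin S$, so they form a schedule. By Lemma 4,
$$
\|O_G\|\le(h^3K\kappa^{1/60})^{|V|}\le(\varepsilon/h)^{|V|}.
$$
Since $|V|\ge2j+k$, part 1 follows.

For part 2, take a maximal matching among the edges not inside $S$, of size $\nu$. Now $|V|\le3(2\nu+\ell)$, and the same argument gives a schedule of length at least $|V|/24-\ell/8$. Hence $\|O_G\|\le\varepsilon^{|V|}\kappa^{-\ell/8}$.

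*Case (A).* We have $O_G=0$ if $G$ contains a triangle. Summing over signs shows that $O_G=0$ also if an inner vertex has odd degree. So consider any triangle-free graph that satisfies (D1), has left and right terminal sets $S,T$, and has all inner degrees at least four. We show:

> ($*$) If $V\ne S\cap T$, then some vertex of $S\setminus T$ has at most one neighbour outside $S$, or some vertex of $T\setminus S$ has at most one neighbour outside $T$.

Suppose not. Delete the edges inside $S$ and inside $T$, and then the isolated vertices of $S\cap T$. Let $v\ge1$ vertices remain. Outside the disc add one vertex joined to $S$ and one joined to $T$. If no vertex of $S\cap T$ remains, join the two new vertices as well. The result is planar and triangle-free, so its degree sum is at most $4v$.

Charge each old vertex with its degree, plus one for each new vertex adjacent to it. Every charge is at least four, and the charge in $S\cap T$ is at least five. Whether or not the last edge was added, the degree sum exceeds $4v$. This contradiction proves ($*$).

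Suppose now that $|S|=|T|=m$ and that there are $m$ disjoint paths from $S$ to $T$. We find a schedule of length $|V|-m$ by induction, the case $V=S\cap T$ being trivial. If ($*$) gives $y\in S\setminus T$, then its successor $z$ on its path is its only neighbour outside $S$. Delete $y$ and make $z$ a left terminal, extending the leg along $yz$. All hypotheses persist. A schedule of the smaller graph, preceded by $yz$, is a schedule of $G$. If ($*$) gives $z\in T\setminus S$, replace it by its predecessor $y$ in the same way and put $yz$ last. Lemma 4 gives $\|O_G\|\le\delta^{|V|-m}$, which is part 1.

When $T=\emptyset$, use the same induction, simply deleting a terminal that has no neighbour outside $S$. This gives a schedule of length $k$, and so $\|O_G\|\le\delta^kK^{|S|/2}$. Part 2 follows.

If $k\ge1$, the last vertex $z_k$ of this schedule is inner and is adjacent to none of the distinct vertices $y_1,\dots,y_{k-1}$. Its degree is therefore at most $|V|-k=|S|$. This forces $|S|\ge4$ and proves part 3. $\blacklozenge$

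We choose $\varepsilon$ so that $C_0\delta\le1/2$. Then the series of terms in (2) converges absolutely, and $|\tau(w)|\le2(C_0L)^\ell$ for every word $w$ of length $\ell$. Rotating and reflecting diagrams shows that $\tau$ is tracial and Hermitian. Also $\tau(1)=1$.

By (D2), diagrams with at most two legs have no inner vertices, which gives (1). Part 3 of Claim 1 gives the third moment: only the five edgeless diagrams on three legs contribute. It remains to prove positivity.

Let $Q_m$ be the sum of $O_G$ over all middle diagrams of width $m$. Let $Q_m'$ be the sum over those in which the index $m$ is pinned. Both series converge by part 2 of Claim 1.

**Claim 2.** *The operators $Q_m$ and $Q_m'$ on $L^2(\Omega^m)$ are positive semidefinite.*

*Proof of claim.* A pinned vertex and its two legs form a curve across the disc. After the pinned vertices are removed, each component lies in one of the regions cut out by these curves, and so has at most two pinned neighbours. By (D2) it contains an unpinned terminal, which determines its region. Moreover, the disjoint paths force every edge inside $S$ or inside $T$ to join consecutive terminals. Such edges can be added or deleted freely.

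Call two intervals of $[m]$ *separated* if some index lies strictly between them. A middle diagram is thus specified uniquely by:

- a family of pairwise separated intervals, consisting of the unpinned indices;
- a block for each interval $I$, whose pinned indices are the indices adjacent to $I$;
- an arbitrary set of edges of the form $s_is_{i+1}$ or $t_it_{i+1}$, where these two coincide if $i$ and $i+1$ are both pinned.

Let $D_i$ be multiplication by $(1+W(u_i,u_{i+1}))^{1/2}$, and let $D=\prod_{i<m}D_i$. Let $D_I$ be the product of those $D_i$ for which $\{i,i+1\}$ meets $I$. Put
$$
B_I=D_I\Bigl(\sum_GO_G\Bigr)D_I,
$$
where the sum is over the blocks for $I$. Reflection shows that $B_I$ is self-adjoint. It acts on the coordinates in $I$, is diagonal in the adjacent coordinates, and ignores the others. Hence the operators of separated intervals commute. Summing over the optional edges gives
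$$
Q_m=D\Bigl(\sum_{\mathcal I}\prod_{I\in\mathcal I}B_I\Bigr)D,\tag{3}
$$
where $\mathcal I$ runs over the families of separated intervals. For $|I|=j$, Claim 1 gives
$$
\|B_I\|\le(2h)^{2j}\sum_{k\ge0}C_0^{2j+4+k}\,h^{-2j}\delta^{j+k}\le8^{-j},
$$
provided the absolute constant $\varepsilon$ is small enough.

For $\theta\in[0,1]$, let $Z_i$ be the sum in (3) restricted to intervals inside $[i]$, with each $B_I$ replaced by $\theta B_I$. Put $Z_0=Z_{-1}=1$. Splitting according to the interval that contains $i$, we get
$$
Z_i=Z_{i-1}+\theta\sum_{j=1}^iZ_{i-j-1}B_{\{i-j+1,\dots,i\}}.
$$
We show by induction that $Z_i$ is invertible and $\|Z_i^{-1}Z_{i-1}\|\le2$. The induction hypothesis gives $\|Z_{i-1}^{-1}Z_{i-j-1}\|\le2^j$. Therefore
$$
\|Z_{i-1}^{-1}Z_i-1\|\le\sum_{j\ge1}4^{-j}=\tfrac13,
$$
which completes the step.

So $Z_m$ is self-adjoint and invertible for all $\theta\in[0,1]$, and it is the identity at $\theta=0$. By continuity it is positive definite at $\theta=1$. Hence $Q_m\succeq0$. For $Q_m'$, set $B_I=0$ whenever $m\in I$ and repeat the argument. $\blacklozenge$

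Consider a two-sided diagram with left and right terminal sets $A$ and $B$. A *separation* is a pair $(Y,Y')$ with $Y\cup Y'=V$, $A\subseteq Y$, $B\subseteq Y'$, and no edge between $Y\setminus Y'$ and $Y'\setminus Y$. Its *order* is $|Y\cap Y'|$.

A *left diagram* of width $m$ is a two-sided diagram with $m$ distinct, pairwise nonadjacent right terminals $S$, for which $(V,S)$ is the only separation of order at most $m$. A *right diagram* is the mirror image of a left diagram.

**Claim 3.** *Gluing along terminals is a bijection from triples consisting of a left, a middle and a right diagram of equal width onto the two-sided diagrams.*

*Proof of claim.* Let $G$ be two-sided, and let $m$ be the least order of a separation. Two separations $(Y_1,Y_1')$ and $(Y_2,Y_2')$ give the separations
$$
(Y_1\cap Y_2,\ Y_1'\cup Y_2')\qquad\text{and}\qquad(Y_1\cup Y_2,\ Y_1'\cap Y_2'),
$$
with the same sum of orders. So among the separations of order $m$ there are a leftmost one $(Y_-,Y_-')$ and a rightmost one $(Y_+,Y_+')$. Put $S=Y_-\cap Y_-'$ and $T=Y_+\cap Y_+'$. Split $G$ into three pieces:

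- $G[Y_-]$ without the edges inside $S$;
- $G[Y_-'\cap Y_+]$;
- $G[Y_+']$ without the edges inside $T$.

These pieces partition the edges. By Menger's theorem there are $m$ disjoint paths from $A$ to $B$, each meeting $S$ and $T$ exactly once. Extend them by legs to curves across the disc, and number $S$ and $T$ from the top. The portions of these curves outside a piece serve as its legs, so each piece satisfies (D1).

The numbering does not depend on the drawing. Indeed, once disjoint paths from $A$ to $S$ are fixed, (D1) forces their endpoints to appear in the order of their starting legs. The same holds for $T$.

Inner vertices of a piece are inner in $G$ and keep all their neighbours, so (D2) holds. A separation $(P,P')$ of the first piece gives the separation $(P,P'\cup Y_-')$ of $G$, of the same order. By extremality, the first piece is therefore a left diagram. Likewise the third is a right diagram, and the second is a middle diagram.

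Conversely, glue a triple of width $m$ with left diagram $G_0$. The result is simple, satisfies (D1), and has $m$ disjoint paths from $A$ to $B$. Its leftmost separation of order $m$ restricts to a separation of $G_0$ of order $m$, and hence is the separation along $S$. The same holds on the right. So the construction above recovers the triple.

It remains to check (D2) for the glued graph. Let $F$ be a nonempty set of inner vertices. If $F$ avoids $S\cup T$, apply (D2) in a piece that $F$ meets. Otherwise, by symmetry, let $s\in F\cap S$. Put $F_0=F\cap V(G_0)$, and let $\Gamma$ be the set of neighbours of $F_0$ in $G_0$ outside $F_0$. Then
$$
\bigl(V(G_0)\setminus F_0,\ S\cup F_0\cup\Gamma\bigr)
$$
is a separation of $G_0$ of order at most $m-1+|\Gamma|$. It differs from $(V(G_0),S)$, so $|\Gamma|\ge2$. The path from $s$ to $B$ leaves $F$ at a vertex outside $G_0$, and this is a third neighbour of $F$. $\blacklozenge$

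For a word $w=X_{u_q}\cdots X_{u_1}$, define $\Lambda_m(w)\in L^2(\Omega^m)$ as follows. Its value at $(v_1,\dots,v_m)$ is the sum in (2) over left diagrams of width $m$, with the left terminals labelled $u_1,\dots,u_q$, the right terminals labelled $v_1,\dots,v_m$, and the weights $\mu$ of the right terminals omitted. Extend $\Lambda_m$ linearly. By Claims 2 and 3, every polynomial $f$ satisfies
$$
\tau(f^*f)=\sum_m\langle\Lambda_m(f),Q_m\Lambda_m(f)\rangle\ge0 .
$$

For $\tau(f^*X_uf)$, double the leg of the letter $X_u$. This identifies the diagrams in (2) with the two-sided diagrams whose lowest left and lowest right terminals coincide. Their common vertex lies in every separator and forms the lowest of the disjoint paths, so it equals $s_m=t_m$. Define $\Lambda_m'$ like $\Lambda_m$, but using only left diagrams whose lowest left terminal is $s_m$. Then
$$
\tau(f^*X_uf)=\sum_m\langle\Lambda_m'(X_uf),Q_m'\Lambda_m'(X_uf)\rangle\ge0 .
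$$

Finally, apply the GNS construction. For a polynomial $f$, iterating the Cauchy–Schwarz inequality gives
$$
\|X_uf\|_2^{2^i}\le\|f\|_2^{2^i-1}\,\|X_u^{2^i}f\|_2 .
$$
Letting $i\to\infty$ and using the exponential bound on moments yields $\|X_u\|\le C_0L$. Thus the $X_u$ are bounded positive operators. Since $\tau$ is tracial, it extends to a faithful normal trace on the von Neumann algebra they generate. $\square$

## 4 Random games with large commuting-operator value

For a real matrix $Z\in[-1,\infty)^{U\times U}$ and $\beta>0$, we define the *kernel of $(Z,\beta)$*. Its set $\Omega$ consists of two copies of $U$, and each point has weight $\beta/d$. The function $W$ equals $Z$ between the copies and vanishes inside each copy. Thus $K=2\beta n$, and the norm of $W$ is $\beta\|Z\|/d$. When Theorem 5 applies, we write $X_u$ and $X_v'$ for the operators of the two copies.

**Lemma 6 (Rounding to measurements).** *Suppose that the kernel of $(Z,\beta)$ satisfies (A) or (B), and that $Z_{uv}=-1$ whenever $M_{uv}=0$. Then $\mathrm{val}_{\rm co}(M)\ge1-6/\beta$.*

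*Proof.* Put $A_x=\beta^{-1}\sum_aX_{xa}$. There is a measurement $(E_{xa})_a$ with
$$
A_x^{1/2}E_{xa}A_x^{1/2}=X_{xa}/\beta .
$$
These equations determine it on the support of $A_x$, and we add the kernel projection of $A_x$ to the first outcome. Define $B_y$ and $F_{yb}$ from the $X'_{yb}$ in the same way.

Fix $x,y$ and write $A=A_x$, $B=B_y$. By (1), $\|A-1\|_2^2=\|B-1\|_2^2=1/\beta$. Define a seminorm by
$$
|Y|^2=\sum_{a,b:\ M_{xa,yb}=0}\tau(Y^*E_{xa}YF_{yb}).
$$
Then $|Y|\le\|Y\|_2$, and $|1|^2$ is the probability of losing on the questions $x,y$. By (1),
$$
|A^{1/2}B^{1/2}|^2=\beta^{-2}\sum_{a,b:\ M_{xa,yb}=0}\tau(X_{xa}X'_{yb})=0 .
$$
Consequently
$$
|1|\le\|1-A^{1/2}\|_2+\|A^{1/2}(1-B^{1/2})\|_2 .
$$
For $t\ge0$, both $|1-\sqrt t|$ and $(1-\sqrt t)^2$ are at most $|1-t|$. So the first summand is at most $\beta^{-1/2}$. The square of the second is
$$
\tau\bigl((1-B^{1/2})^2\bigr)+\tau\bigl((A-1)(1-B^{1/2})^2\bigr)\le 2/\beta .
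$$
Hence $|1|^2\le(1+\sqrt2)^2/\beta\le6/\beta$. $\square$

Take $H=2M-J$ and $\beta=\varepsilon d/\|H\|$. The kernel of $(H,\beta)$ satisfies (A), so *every* game obeys
$$
\mathrm{val}_{\rm co}(M)\ \ge\ 1-\frac{6\,\|2M-J\|}{\varepsilon d}.\tag{4}
$$

**Theorem 7.** *There are absolute constants $c,C>0$ such that, with high probability, $M\sim\mathcal G(n,d,\frac12)$ satisfies*
$$
c\min\{1,\sqrt{d/n}\}\ \le\ \mathrm{val}_{\rm co}(M)-\tfrac12\ \le\ C\min\{1,\sqrt{d/n}\},
$$
*as well as*
$$
\mathrm{val}_{\rm co}(M)\ge1-C\sqrt{n/d}\qquad\text{and}\qquad\mathrm{val}(M)\le\tfrac12+\sqrt{2(\ln d)/n}.
$$

*Proof.* There are $d^{2n}$ deterministic strategies. By Hoeffding's inequality, each violates the classical bound with probability at most $d^{-4n}$. This proves the last assertion.

Let $H=2M-J$. Let $P$ be the orthogonal projection of $\mathbb R^U$ that subtracts, for each question, the average over answers. With high probability,
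$$
\|H\|\le C_1\sqrt N,\qquad\|PHP\|_F^2\ge N^2/8,\qquad\Bigl|\sum_{u,v}H_{uv}\Bigr|\le N^{5/4}.\tag{5}
$$
The first bound is Theorem 2. The others follow from Chebyshev's inequality: $\|PHP\|_F^2$ has mean $(N-n)^2\ge N^2/4$ and variance at most $2N^2$, and the last sum has variance $N^2$. Assume (5) from now on.

Every strategy has $\sum_u\|E_u\psi\|^2\le n$ and $\sum_v\|F_v\psi\|^2\le n$. Its value is therefore at most
$$
\tfrac12+\frac{\|H\|}{2n}\le\tfrac12+\frac{C_1}2\sqrt{d/n}.
$$
This proves the upper bound. Inequality (4) gives $\mathrm{val}_{\rm co}(M)\ge1-C\sqrt{n/d}$, which also proves the first lower bound when $d/n$ exceeds a suitable absolute constant.

So assume that $d/n$ is bounded by that constant. Put $\theta=c_1\sqrt{d/n}$, with $c_1>0$ a small absolute constant. Then the kernel of $(\theta H,1)$ satisfies (A).

For a family $X=(X_u)_{u\in U}$ of operators, write $\|X\|_2^2=\sum_u\|X_u\|_2^2$. Let $\Pi X$ be obtained by subtracting from each $X_u$ its trace and then applying $P$ to the index $u$. The map $\Pi$ is an orthogonal projection. Put
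$$
\Phi(X,X')=\sum_{u,v}H_{uv}\,\tau\bigl((\Pi X)_u(\Pi X')_v\bigr),
$$
so that $|\Phi(X,X')|\le\|H\|\,\|X\|_2\|X'\|_2$. For the operators of Theorem 5, (1) and (5) give $\|X\|_2^2,\|X'\|_2^2\le2n$ and
$$
\Phi(X,X')=\frac{\theta}{d^2}\|PHP\|_F^2\ge\frac{c_1}8\,n\sqrt N.\tag{6}
$$

We now truncate at a level $R\ge1$. Let $A_x=\sum_aX_{xa}$, so that $\tau(A_x^3)=5$. Let $g=g_x$ be the spectral projection of $A_x$ for $[0,R]$. Put $g^\perp=1-g$ and $\widetilde X_{xa}=gX_{xa}g$. Since $gX_{xa}g\le R$, we also have $X_{xa}^{1/2}gX_{xa}^{1/2}\le R$. Hence
$$
\begin{aligned}
\sum_a\|X_{xa}-\widetilde X_{xa}\|_2^2
&=\sum_a\bigl(\|g^\perp X_{xa}g^\perp\|_2^2+2\|gX_{xa}g^\perp\|_2^2\bigr)\\
&\le\tau(g^\perp A_x^2)+2R\,\tau(g^\perp A_x)\le 15/R .
\end{aligned}
$$
Truncate $X'$ in the same way. Truncation does not increase $\|\cdot\|_2$, so $\Phi$ changes by at most $2C_1n\sqrt{30N/R}$. For a large absolute constant $R$, this is at most half of the lower bound in (6).

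Define
$$
E_u=\frac1d+\frac{(\Pi\widetilde X)_u}{2R},\qquad F_v=\frac1d+\frac{(\Pi\widetilde X')_v}{2R}.
$$
We have $\sum_a\widetilde X_{xa}\le R$ and $\tau(\widetilde X_{xa})\le1/d$. Thus $(\Pi\widetilde X)_u\ge-(R+1)/d$, and so $E_u\ge0$. The same holds for $F_v$, and both families sum to $1$ over the answers to each question. The value of this strategy is
$$
\frac12+\frac{\sum_{u,v}H_{uv}}{2N^2}+\frac{\Phi(\widetilde X,\widetilde X')}{8R^2n^2}
\ \ge\ \frac12-N^{-3/4}+\frac{c_1}{128R^2}\sqrt{d/n}.
$$
Since $\sqrt{d/n}\ge N^{-1/2}$, the negative term is negligible. $\square$

## 5 On sparse predicates

Every game satisfies $\mathrm{val}_{\rm co}(M)\le n\,\mathrm{val}(M)$. To see this, take any commuting strategy and fix the question to the first player on which it does best. Her answer to that question can be sampled in advance, and the second player can then sample from his conditional distribution. Sparse random games come within a logarithm of this bound.

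**Theorem 8.** *There is an absolute constant $C$ such that the following holds. If $0<p\le\frac12$ and $d\ge(n/p)^C$, then with high probability $M\sim\mathcal G(n,d,p)$ satisfies*
$$
\mathrm{val}_{\rm co}(M)\ge1-\frac{6p}n\qquad\text{and}\qquad\mathrm{val}(M)\le6p+\frac{4\log_2d}n .
$$
*In particular, for $p=1/n$ and $d=\lceil n^{2C}\rceil$, the ratio of the two values is $\Omega(n/\log n)$.*

*Proof.* Put $\beta=n/p\ge4$ and $Z=M/p-J$. The kernel of $(Z,\beta)$ has $h\le\beta$ and $1\le K\le2\beta^2$. By Theorem 2, with high probability its norm is at most
$$
\frac\beta d\cdot\frac{C_1\sqrt{nd}}p\le C_1\beta^{2-C/2}.
$$
So (B) holds when $C$ is large enough, and Lemma 6 gives the first inequality.

The number of question pairs won by a fixed deterministic strategy is binomial with mean $pn^2$. By Chernoff's bound, for $r\ge6pn^2$ it is at least $r$ with probability at most $2^{-r}$. Taking $r=6pn^2+4n\log_2d$ and a union bound over the $d^{2n}$ strategies gives the second inequality. $\square$

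## 6 Final remarks

Every level of the hierarchy of [11] bounds $\mathrm{val}_{\rm co}$ from above. By Theorem 7, on a uniformly random predicate no level improves the elementary bound $\min\{\frac12,\|H\|/(2n)\}$ on the bias by more than a constant factor.

Three questions are left unresolved.

**Problem 1.** Do Theorems 7 and 8 hold for finite-dimensional strategies? This would follow if the trace (2) could be approximated by matrices. If they fail, random predicates separate the two models of entanglement.

**Problem 2.** Is $\mathrm{val}_{\rm co}(M)$ exactly $1$ with high probability when $p=\frac12$ and $d\ge Cn$?

**Problem 3.** How many answers are needed in Theorem 8? We made no attempt to optimize the exponent.
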